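\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\mc}[1]{\langle #1\rangle}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}

\title[Level 2 standard modules for $A^{(2)}_{\mathrm{odd}}$]
{Level 2 standard modules for $A^{(2)}_{\mathrm{odd}}$ and zeros of correlation functions}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Ito's theorems on $Z$-monomials for level 2 standard
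modules of type $A^{(2)}_{\mathrm{odd}}$: the spanning theorem in every rank, and
the bases of types $A^{(2)}_5$, $A^{(2)}_7$, $A^{(2)}_9$ indexed by the
G\"ollnitz--Gordon, Rogers--Ramanujan and Kanade--Russell partitions.
The difference conditions are read off from the zeros of Laurent polynomials in
two and three variables.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rogers--Ramanujan type identities and affine Lie algebras}

Let $\Par$ be the set of partitions
$\lambda=(\lambda_1\ge\dots\ge\lambda_l\ge1)$, $l\ge0$, and write $|\lambda|$ for
the sum of the parts. Let $R_i\subset\Par$ consist of the partitions whose
adjacent parts differ by at least 2 and whose parts are all at least $i$.
The Rogers--Ramanujan identities say that
\begin{equation}\label{RR}
\sum_{\lambda\in R_i}q^{|\lambda|}=\frac1{(q^i,q^{5-i};q^5)_\infty}\qquad(i=1,2),
\end{equation}
where $(a_1,\dots,a_k;q)_\infty=\prod_{j=1}^k\prod_{n\ge0}(1-a_jq^n)$.
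Lepowsky and Milne \cite{LM} recognized these products in the level 3 characters
of $A^{(1)}_1$. Lepowsky and Wilson \cite{LW} then accounted for the sums by
bases of vacuum spaces made of monomials in $Z$-operators.

At level 2, bases of this kind were found by Bos and Misra \cite{BM1} for
$A^{(2)}_7$ and by Kanade \cite{Kan} for $A^{(2)}_5$. For $A^{(2)}_9$, Kanade and
Russell \cite{KR} conjectured three partition identities, which were proved by
Bringmann, Jennings-Shaffer and Mahlburg \cite{BJM} and again by Rosengren
\cite{Ros}. Ito \cite{Ito} gave the corresponding bases, together with a spanning
theorem for all $A^{(2)}_{\mathrm{odd}}$. This paper gives a simpler proof of
Ito's results.

\subsection{The main results}

Consider $A^{(2)}_{2s-1}$ with $s\ge3$. Put $\Lambda^{(1)}=\Lambda_0+\Lambda_1$,
and $\Lambda^{(n)}=\Lambda_n$ for odd $n$ with $3\le n\le s$. Let $v$ be a highest
weight vector of the standard module $L=L(\Lambda^{(n)})$, and let $\Omega(L)$ be
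its vacuum space. With $\alpha_1,\dots,\alpha_{2s-1}$ the simple roots of
$A_{2s-1}$, set
\[
Z_i=\begin{cases}Z_i(\alpha_1)&(i\text{ even}),\\ Z_i(\alpha_s)&(i\text{ odd}),\end{cases}
\qquad
Z^\lambda=Z_{-\lambda_1}\cdots Z_{-\lambda_l}\quad(\lambda\in\Z^l).
\]
The operators $Z_i(\gamma)$ are defined in \S\ref{sec:Z}.

\subsubsection{Type $A^{(2)}_{\mathrm{odd}}$ level 2}

\begin{thm}[{\cite[Theorem 1.1]{Ito}}]\label{thm:span}
For $s\ge3$ and odd $n$ with $1\le n\le s$, the vectors $Z^\lambda v$ with
$\lambda\in\Par$ span $\Omega(L(\Lambda^{(n)}))$.
\end{thm}

The proof shows that it suffices to take partitions in which adjacent parts never
differ by 1, as Ito also remarks, and in which adjacent odd parts differ by at
least $2s$.

\subsubsection{Types $A^{(2)}_5$, $A^{(2)}_7$ and $A^{(2)}_9$ level 2}

For $i=1,2$, let $G_i\subset R_1$ consist of the partitions whose adjacent even
parts differ by at least 4 and whose parts are all at least $2i-1$.
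Let $K$ be the set of partitions such that
\begin{enumerate}[(k1)]
\item adjacent parts never differ by 1;
\item no odd part is repeated;
\item no three contiguous parts form, with $i$ even, one of the patterns
\[
(i,i,i),\quad(i+2,i,i),\quad(i,i,i-2),\quad(i+3,i,i),\quad(i,i,i-3).
\]
\end{enumerate}
Let $K_1$ consist of the members of $K$ that do not end in $(2,2)$. Let $K_2$ and
$K_3$ consist of the members of $K$ whose parts are all at least 2 and at least 4,
respectively. These are the sets of \cite[\S3.1]{KR}. The G\"ollnitz--Gordon
identities \cite[Chapter 7]{And} and the Kanade--Russell identities
\cite{BJM,Ros} are
\begin{equation}\label{GK}
\begin{aligned}
\sum_{\lambda\in G_i}q^{|\lambda|}&=\frac1{(q^{2i-1},q^4,q^{9-2i};q^8)_\infty}
 \qquad(i=1,2),\\
\sum_{\lambda\in K_1}q^{|\lambda|}&=\frac1{(q,q^4,q^6,q^8,q^{11};q^{12})_\infty},\\
\sum_{\lambda\in K_2}q^{|\lambda|}&=
 \frac{(q^6;q^{12})_\infty}{(q^2,q^3,q^4,q^8,q^9,q^{10};q^{12})_\infty},\\
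\sum_{\lambda\in K_3}q^{|\lambda|}&=\frac1{(q^4,q^5,q^6,q^7,q^8;q^{12})_\infty}.
\end{aligned}
\end{equation}

\begin{thm}[{\cite[Theorems 1.2--1.4]{Ito}}]\label{thm:basis}
The vectors $Z^\lambda v$ form a basis of $\Omega(L(\Lambda^{(2i-1)}))$ when
$\lambda$ runs over
\begin{enumerate}[(a)]
\item $G_i$, in type $A^{(2)}_5$ $(i=1,2)$;
\item $R_i$, in type $A^{(2)}_7$ $(i=1,2)$;
\item $K_i$, in type $A^{(2)}_9$ $(i=1,2,3)$.
\end{enumerate}
\end{thm}

\subsubsection{The method and earlier work}

In \cite{Ito}, each relation is obtained by taking coefficients in the generalized
commutation relations and eliminating unwanted terms. This requires separate
arguments for $s=3,4,5$ and a series of determinants over cyclotomic fields.
We use neither those relations nor any determinant. After multiplication by a
scalar series, a matrix coefficient of a product of $Z$-operators is a Laurent
polynomial, and an explicit formula shows where it vanishes. Counting its zeros
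gives Theorem \ref{thm:span} and the conditions on two adjacent parts in all three
types at once. Condition (k3) comes from zeros of symmetric polynomials in three
variables. For the patterns with an odd part we use a vanishing property of three
odd operators, which is an instance of the pigeonhole principle.

The choice of the operators $Z_i$, and the idea of ordering monomials by the number
of odd indices, are Ito's. Working inside $L(\Lambda_0)\otimes L(\Lambda_1)$ follows
\cite{Kan,Ito}, and straightening along an order on monomials goes back to
\cite{LW}. Describing dual spaces by symmetric polynomials with prescribed zeros is
the method of Feigin and Stoyanovsky \cite{FS}; see \cite{FJMM} for zeros on shifted
diagonals. Fusing vertex operators at special ratios of their arguments is familiar
from the deformed Virasoro algebra, which was related to $Z$-algebras in
\cite{HJKOS}.

The proof relies only on the facts (F1)--(F4) of \S\ref{sec:Z} and on the identities
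\eqref{RR} and \eqref{GK}. As in \cite{Ito}, the identities serve to pass from
spanning sets to bases, and we do not reprove them.

\subsection{Future direction}

Nandi's partitions are expected to index bases in type $A^{(2)}_{11}$; see
\cite[\S1.3]{Ito} and \cite[Remark 4.1]{TT}. The polynomials of \S\ref{sec:aux} exist
for every $s$, and one may ask whether their zeros give Nandi's conditions. We do not
address this here.

\subsection*{Organization}
Section \ref{sec:pre} expresses the $Z$-operators through a single vertex operator.
Section \ref{sec:odd} introduces the Laurent polynomials and proves Theorem
\ref{thm:span}. Section \ref{sec:579} proves Theorem \ref{thm:basis}.

\section{Preliminaries}\label{sec:pre}

\subsection{The principal realization}

We use the conventions of \cite{Fi,Ito}. Put $N=2s-1$ and $m=2N$, and fix a
primitive $m$-th root of unity $\omega$. Then $\xi=-\omega^{-1}$ is a primitive
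$N$-th root of unity. Since $N$ is odd, $-1$ is not a power of $\xi$.

Let $\mathfrak g=\mathfrak{sl}_{2s}$, with Cartan subalgebra $\mathfrak a$, roots
$\be_i-\be_j$ and simple roots $\alpha_i=\be_i-\be_{i+1}$. We identify $\mathfrak a$
with its dual by the invariant form $(\,,)$ for which roots have square length 2.
The twisted Coxeter element is $\nu=\sigma_1\cdots\sigma_s\sigma$, where $\sigma_i$
is the reflection in $\alpha_i$ and $\sigma\be_i=-\be_{2s+1-i}$. It lifts to an
automorphism of $\mathfrak g$ of order $m$, with root vectors chosen so that
$\nu x_\gamma=x_{\nu\gamma}$. Let $x_{(n)}$ be the component of $x\in\mathfrak g$ in
the $\omega^n$-eigenspace of $\nu$, and put $x(n)=x_{(n)}\otimes t^n$. The elements
$x(n)$, a central element $C$ and the degree derivation span the affine algebra
$A^{(2)}_{2s-1}$, with
\[
[x(i),y(j)]=[x_{(i)},y_{(j)}]\otimes t^{i+j}+\tfrac im\,\delta_{i+j,0}\,(x_{(i)},y_{(j)})\,C.
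\]
The elements $h(n)$ with $h\in\mathfrak a$, together with $C$, span the principal
Heisenberg subalgebra. The vacuum space $\Omega(L)$ of a module $L$ is the common
kernel of the $h(n)$ with $n>0$.

The map $-\nu$ fixes $\be_{s+1}$ and permutes the other $\be_i$ in the cycle
\[
\be_s\to\be_1\to\be_{2s}\to\be_2\to\be_{2s-1}\to\dots\to\be_{s-1}\to\be_{s+2}\to\be_s.
\]
Put $\gamma_a=(-\nu)^a\alpha_s$ for $a\in\Z/N\Z$. These vectors form a basis of
$\mathfrak a$ with $(\gamma_a,\gamma_b)=1+\delta_{a,b}$. The roots are
$\pm\gamma_a$ and $\gamma_a-\gamma_b$ $(a\ne b)$, and
$\alpha_1=\gamma_1-\gamma_3$. Since $\nu^N=-1$ on $\mathfrak a$, we have $h(n)=0$
for $h\in\mathfrak a$ and even $n$. For odd $n$,
\begin{equation}\label{heis}
\gamma_a(-n)=\xi^{an}\alpha_s(-n),\qquad
\bigl((\alpha_s)_{(n)},(\alpha_s)_{(-n)}\bigr)=\frac{\kappa_n}{N},
\end{equation}
where $\kappa_n=\sum_a\xi^{an}(\gamma_a,\gamma_0)$. Thus $\kappa_n=N+1$ if $N$
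divides $n$, and $\kappa_n=1$ otherwise.

\subsection{$Z$-operators}\label{sec:Z}

For a root $\gamma$, the $Z$-operators on a standard module of level $k$ are
defined by
\begin{gather*}
Z(\gamma,\zeta)=\sum_{n\in\Z}Z_n(\gamma)\zeta^n
=E^-(\gamma,\zeta)\Bigl(\sum_{n\in\Z}x_\gamma(n)\zeta^n\Bigr)E^+(\gamma,\zeta),\\
E^\pm(\gamma,\zeta)=\exp\Bigl(\pm\frac mk\sum_{n>0}\gamma(\pm n)\frac{\zeta^{\pm n}}n\Bigr).
\end{gather*}
We quote four published facts.
\begin{enumerate}[(F1)]
\item For a standard module $L$ with highest weight vector $v$, the space
$\Omega(L)$ is the smallest subspace that contains $v$ and is stable under all
$Z_n(\gamma)$ \cite{LW}.
\item The level 1 standard modules $L(\Lambda_0)$ and $L(\Lambda_1)$ are irreducible
under the principal Heisenberg subalgebra. On each of them, every $Z(\gamma,\zeta)$
is a nonzero constant \cite{KKLW,Fi}.
\item For odd $n\le s$, the module $L(\Lambda^{(n)})$ is a submodule of
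$L(\Lambda_0)\otimes L(\Lambda_1)$, up to a shift of degree
\cite[Theorem 4.6]{BM2}.
\item Grade $\Omega(L(\Lambda^{(n)}))$ so that $v$ has degree 0 and $Z_{-i}(\gamma)$
has degree $i$. By the numerator formula (\cite{LM}; see also \cite{KR}), its
graded dimension is
\[
\chi(\Lambda^{(n)})=
\frac{(q^{2n},q^{2s+2-2n},q^{2s+2};q^{2s+2})_\infty}
{(q^2;q^2)_\infty\,(q^n,q^{2s+2-n};q^{2s+2})_\infty}.
\]
For $s=3,4,5$ and $n=2i-1$, this is the product attached in \eqref{RR} and
\eqref{GK} to $G_i$, $R_i$, $K_i$, respectively.
\end{enumerate}

By (F3), we may work in $\F=\Omega(L(\Lambda_0)\otimes L(\Lambda_1))$. For odd $n$,
put $h_n=N(\alpha_s(n)\otimes1-1\otimes\alpha_s(n))$. These operators commute with
the diagonal Heisenberg subalgebra, and $[h_n,h_{-n}]=n\kappa_n$ by \eqref{heis}.
Hence (F2) gives
\[
\F=\C[y_1,y_3,y_5,\dots],\qquad \deg y_n=n,\qquad
h_{-n}=ny_n,\quad h_n=\kappa_n\frac{\partial}{\partial y_n}\quad(n>0).
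\]
Here $1$ is the tensor product of the highest weight vectors. Define
\[
\Gamma(z)=\exp\Bigl(\sum_{n>0\text{ odd}}y_nz^n\Bigr)
\exp\Bigl(-\sum_{n>0\text{ odd}}h_n\frac{z^{-n}}n\Bigr).
\]
Colons denote normal ordering, which places the derivatives on the right. With
$x=w/z$, we have $\no{\Gamma(z)\Gamma(-z)}=1$ and
\begin{equation}\label{ope}
\Gamma(z)\Gamma(w)=\left(\frac{(1-x)(1-x^N)}{(1+x)(1+x^N)}\right)^{1/2}\no{\Gamma(z)\Gamma(w)},
\end{equation}
since the scalar factor is $\exp(-\sum_{n>0\text{ odd}}\kappa_nx^n/n)$. All square
roots are power series with constant term 1. Put
\[
A(z)=\Gamma(z)-\Gamma(-z),\qquad
B_j(z)=\sum_{\epsilon=\pm1}\no{\Gamma(\epsilon\xi^jz)\Gamma(-\epsilon\xi^{-j}z)},
\qquad B=B_1.
\]
The series $A$ is odd, each $B_j$ is even, and $B_0=2$. We write $\doteq$ for
equality up to a nonzero constant factor.

\begin{lem}\label{lem:Z}
On $\F$ we have $Z(\pm\gamma_a,z^{-1})\doteq A(\xi^az)$, and
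$Z(\gamma_{a+j}-\gamma_{a-j},z^{-1})\doteq B_j(\xi^az)$ for $j\not\equiv0\pmod N$.
These cases cover all roots.
\end{lem}

\begin{proof}
Let $k_\gamma$ and $k'_\gamma$ be the constants of (F2) on $L(\Lambda_0)$ and
$L(\Lambda_1)$. Solve the definition of $Z(\gamma,\zeta)$ for
$\sum_n x_\gamma(n)\zeta^n$ on each factor, and substitute the result in the
definition at level 2. By \eqref{heis}, this gives
$Z(\gamma,z^{-1})=k_\gamma Y_\gamma(z)+k'_\gamma Y_\gamma(-z)$, where
\[
Y_{\pm\gamma_a}(z)=\Gamma(\pm\xi^az),\qquad
Y_{\gamma_a-\gamma_b}(z)=\no{\Gamma(\xi^az)\Gamma(-\xi^bz)}.
\]
Consider the automorphism of $\mathfrak g$ that negates every $x_{\pm\gamma_a}$ and
fixes $\mathfrak a$ and every $x_{\gamma_a-\gamma_b}$. It commutes with $\nu$, so
twisting $L(\Lambda_0)$ by it gives a level 1 standard module. The twist changes the
sign of $k_{\gamma_a}\neq0$, so this module is $L(\Lambda_1)$. Therefore
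$k'_\gamma=-k_\gamma$ for $\gamma=\pm\gamma_a$, and $k'_\gamma=k_\gamma$ for the other
roots. The last assertion holds because 2 is invertible modulo $N$.
\end{proof}

In particular, $Z(\alpha_s,z^{-1})\doteq A(z)$ and
$Z(\alpha_1,z^{-1})\doteq B(\xi^2z)$. Rescaling each $Z_i$ by a nonzero constant does
not affect the theorems, so from now on we assume that
\[
A(z)+B(z)=\sum_{n\in\Z}Z_{-n}z^n .
\]

\section{The case of $A^{(2)}_{\mathrm{odd}}$ level 2}\label{sec:odd}

\subsection{Auxiliary propositions}\label{sec:aux}

A \emph{word} is an element $\lambda\in\Z^l$ with $l\ge0$. Its \emph{type}
$\bc=c_1\cdots c_l$ is obtained by replacing odd entries by $A$ and even entries by
$B$. Thus $c_1(z_1)\cdots c_l(z_l)=\sum Z^\lambda z_1^{\lambda_1}\cdots z_l^{\lambda_l}$,
summed over the words of type $\bc$.

A \emph{matrix coefficient} is a map $X\mapsto\mc X=\phi(Xu)$ on operators, where
$u\in\F$ is homogeneous and $\phi$ is a linear form supported in one degree. The
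words with $\mc{Z^\lambda}\ne0$ all have the same sum. Their tail sums
$\lambda_a+\dots+\lambda_l$ are at least $-\deg u$, as this holds whenever
$Z^\lambda u\ne0$. So we may multiply $\mc{c_1(z_1)\cdots c_l(z_l)}$ by power series
in the ratios $z_b/z_a$ with $a<b$.

Put $Y_A=\Gamma$ and $Y_B(z)=\no{\Gamma(\xi z)\Gamma(-\xi^{-1}z)}$. For
$c,d\in\{A,B\}$ and $x=w/z$, formula \eqref{ope} gives
$Y_c(z)Y_d(w)=(p_{cd}(x)/p_{cd}(-x))^{1/2}\no{Y_c(z)Y_d(w)}$, where
\begin{align*}
p_{AA}(x)&=(1-x)(1-x^N),&\delta_{AA}&=s,\\
p_{AB}(x)=p_{BA}(-x)&=(1-\xi x)(1+\xi^{-1}x),&\delta_{AB}=\delta_{BA}&=1,\\
p_{BB}(x)&=(1-x)^2(1+\xi^2x)(1+\xi^{-2}x),&\delta_{BB}&=2.
\end{align*}
Here $\delta_{cd}$ is half the degree of $p_{cd}$. Set
$H_{cd}(x)=x^{-\delta_{cd}}(p_{cd}(x)p_{cd}(-x))^{1/2}$ and
\begin{equation}\label{Pdef}
P_\bc(z_1,\dots,z_l)=\prod_{a<b}H_{c_ac_b}(z_b/z_a)\cdot c_1(z_1)\cdots c_l(z_l).
\end{equation}
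Expanding each factor $c_a(z_a)$ into its two terms, we obtain
\begin{equation}\label{Pform}
P_\bc=\sum_{\epsilon\in\{\pm1\}^l}\ \prod_{a:\,c_a=A}\epsilon_a\
\prod_{a<b}\Bigl(\frac{z_a}{z_b}\Bigr)^{\delta_{c_ac_b}}
p_{c_ac_b}\Bigl(\epsilon_a\epsilon_b\frac{z_b}{z_a}\Bigr)\
\no{\prod_aY_{c_a}(\epsilon_az_a)}.
\end{equation}
These two expressions have the following consequences.
\begin{enumerate}[(P1)]
\item $\mc{P_\bc}$ is a homogeneous Laurent polynomial, even or odd in each variable.
It is zero if and only if $\mc{Z^\lambda}=0$ for all words $\lambda$ of type $\bc$.
\item Exchanging $(c_a,z_a)$ with $(c_{a+1},z_{a+1})$ preserves $P_\bc$ if
$c_a=c_{a+1}$, and changes its sign otherwise. Indeed,
$x^{2\delta_{cd}}p_{cd}(1/x)$ equals $p_{dc}(x)$ if $c=d$, and $-p_{dc}(x)$ otherwise.
\end{enumerate}

Every relation that we need follows from the next proposition.

\begin{prop}\label{prop:val}
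We have
\begin{enumerate}[(a)]
\item $P_{B\cdots B}(\xi^{j-1}z,\xi^{j-3}z,\dots,\xi^{1-j}z)\doteq B_j(z)$ for
$1\le j<N$, with $j$ letters $B$;
\item $P_{AA}(\xi^jz,\xi^{-j}z)\doteq B_j(z)$ for all $j$;
\item $P_{BB}(z,z)\doteq1$ and $P_{AB}(z,\xi^{\pm1}z)\doteq A(\xi^{\pm2}z)$;
\item $P_{AAA}(\xi^az,\xi^bz,\xi^cz)=0$ for all integers $a,b,c$.
\end{enumerate}
\end{prop}

\begin{proof}
We substitute in \eqref{Pform} and use $\no{\Gamma(z)\Gamma(-z)}=1$.

(a) Since $p_{BB}(-\xi^{-2})=0$, only the two terms with all $\epsilon_a$ equal
remain. They have the same coefficient, which is nonzero because
$p_{BB}(\xi^{-2r})\ne0$ for $0<r<N$. Their normally ordered products telescope to
the two terms of $B_j(z)$.

(b) We have $p_{AA}(\xi^{-2j})=0$ and $p_{AA}(-\xi^{-2j})\ne0$. So exactly the terms
with $\epsilon_1=-\epsilon_2$ remain, and they give $B_j(z)$.

(c) Each of the pairs $\{1,-1\}$, $\{\xi,-\xi\}$, $\{\xi^{-1},-\xi^{-1}\}$ contains
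exactly one zero of the relevant polynomial: $p_{BB}(1)=0$, $p_{AB}(-\xi)=0$ and
$p_{AB}(\xi^{-1})=0$. The remaining terms are evaluated by
\[
\no{Y_B(z)Y_B(-z)}=1,\qquad \no{\Gamma(z)Y_B(\pm\xi^{\pm1}z)}=\Gamma(\xi^{\pm2}z).
\]

(d) Two of the three signs $\epsilon_a$ agree, and $p_{AA}$ vanishes at every power
of $\xi$. So every term is zero.
\end{proof}

For $j\in\Z$ put $[j]=[j](x)=x^2+x^{-2}-\xi^{2j}-\xi^{-2j}$. We call this a
\emph{bracket}. It has four zeros $\pm\xi^{\pm j}$, counted with multiplicity. The
brackets $[0],[2],\dots,[2s-2]$ are pairwise coprime. In the next two lemmas,
$x=z_2/z_1$.

\begin{lem}\label{lem:div}
Let $\mc{\,\cdot\,}$ be a matrix coefficient.
\begin{enumerate}[(a)]
\item If $\mc{B_j(z)}=0$, then $[2j]$ divides $\mc{P_{AA}}$.
\item If $\mc{A(z)}=0$, then $[1]$ divides $\mc{P_{AB}}$ and $\mc{P_{BA}}$.
\item If $\mc1=0$, then $[0]$ divides $\mc{P_{BB}}$. If $\mc{B_2(z)}=0$, then $[2]$
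divides $\mc{P_{BB}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Proposition \ref{prop:val} gives zeros at $x=\xi^{-2j}$ in (a), at $x=\xi^{\pm1}$ in
(b), and at $x=1$ and $x=\xi^{-2}$, respectively, in (c). By (P1), the zeros are
stable under $x\mapsto-x$. By (P2), $\mc{P_{AA}}$ and $\mc{P_{BB}}$ are symmetric, so
their zeros are stable under $x\mapsto1/x$ and a zero at $x=\pm1$ is at least double.
The claim for $\mc{P_{BA}}$ also follows from (P2).
\end{proof}

We use two total orders on words. Write $\mu\prec\lambda$ if $\mu$ is shorter than
$\lambda$, or if they have equal length and $\mu_a<\lambda_a$ at the last position
where they differ. Write $\mu\prec'\lambda$ if $\mu$ has fewer odd entries than
$\lambda$, or if they have equally many and $\mu\prec\lambda$. Both orders are
preserved by attaching fixed words on the left and on the right. By the bound on
tail sums, both well-order the words with $Z^\lambda u\ne0$, for any homogeneous $u$.

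\begin{lem}\label{lem:count}
Let $\lambda=(\lambda_1,\lambda_2)$ be the $\prec$-least word of type $cd$ or $dc$
with $\mc{Z^\lambda}\ne0$. If a product of $r$ brackets divides $\mc{P_{cd}}$, then
$\lambda_1-\lambda_2\ge4r-2\delta_{cd}$.
\end{lem}

\begin{proof}
Let $f(x)=\mc{P_{cd}(1,x)}$, so that
$\mc{P_{dc}(1,x)}=\pm x^{\lambda_1+\lambda_2}f(1/x)$ and $f\ne0$. By \eqref{Pdef} and
the choice of $\lambda$, all exponents in both polynomials are at least
$\lambda_2-\delta_{cd}$. Hence the exponents of $f$ lie between
$\lambda_2-\delta_{cd}$ and $\lambda_1+\delta_{cd}$. So $f$ has at most
$\lambda_1-\lambda_2+2\delta_{cd}$ zeros in $\C^\times$, and it has at least $4r$.
\end{proof}

\begin{dfn}
Fix one of the two orders. A word $\lambda$ \emph{leads} a matrix coefficient if it
is the least word with $\mc{Z^\lambda}\ne0$. It is \emph{leading} if it leads some
matrix coefficient. It is \emph{irreducible} for $L=L(\Lambda^{(n)})$ if
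$Z^\lambda v$ is not in the span of the $Z^\mu v$ with $\mu$ smaller than $\lambda$.
\end{dfn}

\begin{lem}\label{lem:span}
For either order, the vectors $Z^\lambda v$ with $\lambda$ irreducible span
$\Omega(L)$. If $\lambda=(\lambda_1,\dots,\lambda_l)$ is irreducible and $l\ge1$, then
\begin{enumerate}[(a)]
\item every block of contiguous entries of $\lambda$ is leading;
\item every final block of $\lambda$ is irreducible. In particular, $\lambda_l\ge1$,
and $q^{\lambda_l}$ occurs in $\chi(\Lambda^{(n)})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W\subset\Omega(L)$ be the span of all $Z^\lambda v$. Take a matrix coefficient
with $u\in W$ and $\phi(W)=0$. By (P1) and Proposition \ref{prop:val}(a),
$\mc{B_j(z)}=0$ for $1\le j<N$. So $W$ is stable under the coefficients of all $B_j$,
as well as those of $A$. Lemma \ref{lem:Z} and (F1) give $W=\Omega(L)$. By induction
along the well-order, the irreducible words suffice to span $W$.

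Let $\lambda$ be irreducible, and write it as a concatenation $\lambda'\mu\lambda''$.
Choose $\phi$, supported in one degree, that is nonzero on $Z^\lambda v$ and zero on
the vectors of all smaller words. Then $\mu$ leads
$X\mapsto\phi(Z^{\lambda'}XZ^{\lambda''}v)$, which proves (a). When $\lambda''$ is
empty, this also shows that $\mu$ is irreducible. In particular,
$Z_{-\lambda_l}v\notin\C v$, and (b) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:span}}

Use the order $\prec'$, and let $(\lambda_1,\lambda_2)$ lead a matrix coefficient.
We apply Lemmas \ref{lem:div} and \ref{lem:count}, noting that the two orders agree
on words of types $cd$ and $dc$.
\begin{itemize}
\item In type $BB$ we have $\mc1=0$. So $[0]$ divides $\mc{P_{BB}}$, and
$\lambda_1-\lambda_2\ge0$.
\item In types $AB$ and $BA$ we have $\mc{A(z)}=0$. So $[1]$ divides $\mc{P_{AB}}$,
and $\lambda_1-\lambda_2\ge2$.
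\item In type $AA$, the matrix coefficient vanishes on all words without odd entries.
Hence $\mc{B_j(z)}=0$ for $0\le j\le s-1$, by Proposition \ref{prop:val}(a) and
$B_0=2$. So $[0][2]\cdots[2s-2]$ divides $\mc{P_{AA}}$, and
$\lambda_1-\lambda_2\ge2s$.
\end{itemize}
By Lemma \ref{lem:span}, every irreducible word is a partition satisfying these
inequalities at adjacent parts. This proves the theorem and the remark after it.
\qed

\section{The cases of $A^{(2)}_5$, $A^{(2)}_7$ and $A^{(2)}_9$ level 2}\label{sec:579}

Throughout this section the order is $\prec$.

\subsection{Adjacent $Z$-operators}

\begin{prop}\label{prop:two}
If $(\lambda_1,\lambda_2)$ is leading, then $\lambda_1-\lambda_2$ is at least the
number in the following table.
\[
\begin{array}{c|ccc}
&s=3&s=4&s=5\\\hline
\text{opposite parities}&3&3&3\\
\text{both odd}&2&2&2\\
\text{both even}&4&2&0
\end{array}
\]
\end{prop}

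\begin{proof}
Let $\lambda=(\lambda_1,\lambda_2)$ lead a matrix coefficient. Then
$\mc1=\mc{A(z)}=\mc{B(z)}=0$. By Lemma \ref{lem:div}, each $\mc{P_{cd}}$ is divisible
by $r_{cd}$, where
\begin{equation}\label{r}
r_{AA}=[0][2],\qquad r_{AB}=r_{BA}=[1],\qquad r_{BB}=[0].
\end{equation}
Lemma \ref{lem:count} gives the first row, since the difference is odd there. It also
shows that the least word $\mu$ of type $cc$ with $\mc{Z^\mu}\ne0$, if there is one,
satisfies $\mu_1-\mu_2\ge g_c$, where $g_A=8-2s$ and $g_B=0$.

Now let $\lambda$ have type $cc$, and let $d$ be the other letter. If
$\mc{B_2(z)}=0$, then Lemma \ref{lem:div} gives one more bracket dividing
$\mc{P_{cc}}$, namely $[4]$ for $c=A$ and $[2]$ for $c=B$. So
$\lambda_1-\lambda_2\ge g_c+4$.

If $\mc{B_2(z)}\ne0$, then $\mc{P_{dd}}\ne0$ by Proposition \ref{prop:val}(a),(b).
The least word $\mu$ of type $dd$ with $\mc{Z^\mu}\ne0$ has the same sum as $\lambda$,
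and $\mu_2>\lambda_2$. So $\lambda_1-\lambda_2\ge\mu_1-\mu_2+2\ge g_d+2$.

In both cases $\lambda_1-\lambda_2\ge\min(g_c+4,g_d+2)$, which gives the other two
rows.
\end{proof}

\subsection{Three contiguous $Z$-operators with even indices}\label{sec:even}

In this subsection and the next, $s=5$ and $N=9$. We put $\tau=\xi^2$, a primitive
ninth root of unity, and write $e_r$ for the elementary symmetric polynomials in
$X_1,X_2,X_3$.

Suppose that a word of length 3 leads $\mc{\,\cdot\,}$, so that $\mc{\,\cdot\,}$
vanishes on all shorter words. By \eqref{Pdef}, as Laurent series in $z_3$,
\begin{equation}\label{fact}
\mc{P_{c_1c_2c_3}}=H_{c_1c_3}(z_3/z_1)\,H_{c_2c_3}(z_3/z_2)\,
\mc{P_{c_1c_2}(z_1,z_2)\,c_3(z_3)}.
\end{equation}
For each $n$, the matrix coefficient $X\mapsto\mc{XZ_n}$ vanishes on words of length
at most 1. So the polynomial $r_{c_1c_2}(z_2/z_1)$ of \eqref{r} divides every
coefficient of the right side, and hence divides $\mc{P_\bc}$. By (P2), the same holds
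for the other two pairs of variables. The three divisors are pairwise coprime, so
\[
Q_\bc=\mc{P_\bc}\Big/\prod_{a<b}r_{c_ac_b}(z_b/z_a)
\]
is a homogeneous Laurent polynomial. It has the same parities and the same symmetry
(P2) as $\mc{P_\bc}$, because brackets are invariant under $x\mapsto-x$ and
$x\mapsto1/x$.

The series $r_{cd}/H_{cd}$ begins with $x$, $x^{-1}$, $1$ when $cd$ is $AA$, mixed,
$BB$, respectively. Therefore
\begin{equation}\label{lead}
\begin{aligned}
\mc{B(z_1)B(z_2)B(z_3)}&=Q_{BBB}\cdot U,\\
\mc{B(z_1)B(z_2)A(z_3)}&=z_1z_2z_3^{-2}\,Q_{BBA}\cdot U,\\
\mc{A(z_1)B(z_2)B(z_3)}&=z_1^2z_2^{-1}z_3^{-1}\,Q_{ABB}\cdot U,\\
\mc{A(z_1)A(z_2)A(z_3)}&=z_1^{-2}z_3^2\,Q_{AAA}\cdot U,
\end{aligned}
\end{equation}
where each $U$ stands for a power series in $z_2/z_1$ and $z_3/z_2$ with constant
term 1. Order monomials by applying $\prec$ to their exponents. Multiplication by $U$
does not change the least monomial. So \eqref{lead} expresses the least word of each
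type with $\mc{Z^\mu}\ne0$ through the least monomial of $Q_\bc$.

\begin{prop}\label{prop:even}
For even $i$, none of $(i,i,i)$, $(i+2,i,i)$, $(i+2,i+2,i)$ is leading.
\end{prop}

\begin{proof}
Suppose that one of them leads $\mc{\,\cdot\,}$. By \eqref{lead},
$Q_{BBB}=(z_1z_2z_3)^iS(z_1^2,z_2^2,z_3^2)$, where $S$ is a homogeneous symmetric
polynomial whose least monomial is $1$, $X_1$ or $X_1X_2$. Hence $S\doteq e_r$ with
$r\in\{0,1,2\}$.

On the other hand, $\mc{P_{AA}}=0$. Parts (b) and (a) of Proposition \ref{prop:val}
give in turn $\mc{B_3(z)}=0$ and $\mc{P_{BBB}(\xi^2z,z,\xi^{-2}z)}=0$. The bracket
$[0]$ is nonzero at $\xi^{-2}$ and $\xi^{-4}$, so $e_r(\tau^2,1,\tau^{-2})=0$. This is
false, since the left side is $1$ or $1+\tau^2+\tau^{-2}$, and $\tau^2$ has order 9.
\end{proof}

\subsection{Three contiguous $Z$-operators including an odd index}

\begin{prop}\label{prop:mixed}
For odd $k$, neither $(k+2,k-1,k-1)$ nor $(k+1,k+1,k-2)$ is leading.
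\end{prop}

\begin{proof}
Suppose that one of them leads $\mc{\,\cdot\,}$. We use the notation of
\S\ref{sec:even}. Every word $\mu$ of length 3 with $\mc{Z^\mu}\ne0$ has sum $3k$ and
satisfies
\begin{equation}\label{supp}
\mu_3\ge k-2,\qquad\text{and}\qquad \mu_2\ge k+1\ \text{ if }\ \mu_3=k-2.
\end{equation}

\emph{Step 1: $Q_{BBA}\doteq(z_1z_2z_3)^k$.}
By \eqref{lead} and \eqref{supp}, all exponents of $z_3$ in $Q_{BBA}$ are at least
$k$. The same holds for $Q_{ABB}$, since an even $\mu_3$ is at least $k-1$. By (P2),
all exponents of all three variables in $Q_{BBA}$ are therefore at least $k$. This
polynomial has degree $3k$. It is nonzero because the leading word has type $ABB$ or
$BBA$. The claim follows.

\emph{Step 2: the form of $Q_{AAA}$.}
The polynomial $Q_{AAA}$ is odd in each variable. So
$Q_{AAA}=(z_1z_2z_3)^{k-4}S(z_1^2,z_2^2,z_3^2)$, where $S$ is a symmetric Laurent
polynomial, homogeneous of degree 6. If $S\ne0$ and its least monomial is
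$X_1^aX_2^bX_3^c$, then \eqref{lead} shows that $\mc{Z^\mu}\ne0$ for
$\mu=(k-6+2a,\,k-4+2b,\,k-2+2c)$. By \eqref{supp}, we have $c\ge0$, and $b\ge3$ if
$c=0$. Thus $S$ is a polynomial and $X_2^3$ divides $S(X_1,X_2,0)$. By symmetry,
$S(X_1,X_2,0)$ is a constant multiple of $(X_1X_2)^3$. Hence, for some constants
$a_0,\dots,a_3$,
\[
S=a_0e_2^3+e_3(a_1e_1^3+a_2e_1e_2+a_3e_3).
\]

\emph{Step 3: $S(\tau^2,\tau^{-2},X)=0$ identically.}
The divisor $r_{AA}=[0][2]$ vanishes at $\xi^j$ only for $j\equiv0,\pm2\pmod9$. So
Proposition \ref{prop:val}(d) gives $S(\tau^a,\tau^b,\tau^c)=0$ whenever no two of
$a,b,c$ differ by $0$ or $\pm2$ modulo 9.

At $(a,b,c)=(0,3,6)$ we have $e_1=e_2=0$, so $a_3=0$. Next let
$f(X)=S(\tau^2,\tau^{-2},X)$ and $\rho=\tau^2+\tau^{-2}$. On this line $e_1=X+\rho$,
$e_2=1+\rho X$ and $e_3=X$. So $f$ has degree at most 4, with $f(0)=a_0$ and
$f(-\rho)=a_0(1-\rho^2)^3$. It vanishes at the four points $\tau^{\pm1},\tau^{\pm3}$,
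whose product is 1. Hence
\[
f(X)=a_0(X-\tau)(X-\tau^{-1})(X-\tau^3)(X-\tau^{-3}).
\]
If $a_0\ne0$, then evaluation at $X=-\rho$ gives
\[
(1-\rho^2)^3=(\rho+\tau)(\rho+\tau^{-1})(\rho+\tau^3)(\rho+\tau^{-3}).
\]
By Galois conjugation, this would hold for the primitive ninth root $\tau$ with
$\tau^2=\exp(2\pi\sqrt{-1}/9)$. But then $\rho=2\cos(2\pi/9)>1$, so the left side is
negative, while the right side is $|\rho+\tau|^2|\rho+\tau^3|^2$. Thus $a_0=0$ and
$f=0$.

\emph{Step 4: the contradiction.}
By \eqref{fact} and Proposition \ref{prop:val}(a),(b), each of
\[
\mc{P_{AAA}(\xi^2z,\xi^{-2}z,w)},\qquad\mc{P_{BBA}(\xi z,\xi^{-1}z,w)}
\]
is the product of $\mc{B_2(z)A(w)}$ with a nonzero Laurent series in $w/z$. The first
is zero by Step 3, so the second is zero too. By Step 1, however, the second is a
nonzero constant times
\[
[0](\xi^{-2})\cdot[1](\xi^{-1}w/z)\cdot[1](\xi w/z)\cdot(z^2w)^k,
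\]
which is not zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:basis}}

Let $\lambda$ be irreducible for $L(\Lambda^{(2i-1)})$. By Lemma \ref{lem:span} and
Propositions \ref{prop:two}, \ref{prop:even} and \ref{prop:mixed}, the word $\lambda$
lies in $G_1$, $R_1$ or $K$ according as $s=3$, $4$ or $5$. For $i\ge2$, Lemma
\ref{lem:span}(b) and the lowest terms of the products in (F4) bound the last part
from below. They give $\lambda\in G_i$, $R_i$ or $K_i$, respectively.

It remains to exclude the ending $(2,2)$ when $s=5$ and $i=1$, where $v=1\in\F$.
The degree 4 part of $\F$ has the basis $y_1^4$, $y_1y_3$. We have
\[
\Gamma(z)1=1+y_1z+\tfrac12y_1^2z^2+(\tfrac16y_1^3+y_3)z^3
+(\tfrac1{24}y_1^4+y_1y_3)z^4+\cdots
\]
and $\Gamma(z)y_1=(y_1-z^{-1})\Gamma(z)1$. Hence $Z_{-3}Z_{-1}v=\frac12y_1^4$.
The coefficient of $y_1y_3$ in $Z_{-4}v$ is $2(\xi-\xi^{-1})(\xi^3-\xi^{-3})\ne0$.
So these two vectors span the degree 4 part of $\F$. Since $(4)$ and $(3,1)$ both
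precede $(2,2)$, the word $(2,2)$ is not irreducible. Lemma \ref{lem:span}(b) now
gives $\lambda\in K_1$.

In every case, the vectors listed in the theorem therefore span $\Omega(L)$. By (F4),
\eqref{RR} and \eqref{GK}, the number of them in each degree equals the dimension of
$\Omega(L)$ in that degree. So they form a basis. \qed

\begin{thebibliography}{HJKOS}

\bibitem[And]{And} G. E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem[BM1]{BM1} M. K. Bos and K. C. Misra, Level two representations of
$A_7^{(2)}$ and Rogers--Ramanujan identities, \emph{Comm. Algebra} 22 (1994).

\bibitem[BM2]{BM2} M. K. Bos and K. C. Misra, An application of crystal bases to
representations of affine Lie algebras, \emph{J. Algebra} 173 (1995).

\bibitem[BJM]{BJM} K. Bringmann, C. Jennings-Shaffer and K. Mahlburg, Proofs and
reductions of various conjectured partition identities of Kanade and Russell,
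\emph{J. Reine Angew. Math.} 766 (2020); arXiv:1809.06089.

\bibitem[FJMM]{FJMM} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, Symmetric polynomials
vanishing on the shifted diagonals and Macdonald polynomials, arXiv:math/0209042.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, Quasi-particles models for the
representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.

\bibitem[Fi]{Fi} L. Figueiredo, Calculus of principally twisted vertex operators,
\emph{Mem. Amer. Math. Soc.} 69 (1987), no. 371.

\bibitem[HJKOS]{HJKOS} Y. Hara, M. Jimbo, H. Konno, S. Odake and J. Shiraishi, On
Lepowsky--Wilson's $\mathcal Z$-algebra, arXiv:math/0005203.

\bibitem[Ito]{Ito} K. Ito, Level 2 standard modules for $A^{(2)}_9$ and partition
conditions of Kanade--Russell, arXiv:2211.03652.

\bibitem[KKLW]{KKLW} V. G. Kac, D. A. Kazhdan, J. Lepowsky and R. L. Wilson,
Realization of the basic representations of the Euclidean Lie algebras,
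\emph{Adv. Math.} 42 (1981).

\bibitem[Kan]{Kan} S. Kanade, Structure of certain level 2 standard modules for
$A_5^{(2)}$ and the G\"ollnitz--Gordon identities, \emph{Ramanujan J.} 45 (2018).

\bibitem[KR]{KR} S. Kanade and M. C. Russell, Staircases to analytic sum-sides for
many new integer partition identities of Rogers--Ramanujan type,
\emph{Electron. J. Combin.} 26 (2019); arXiv:1803.02515.

\bibitem[LM]{LM} J. Lepowsky and S. Milne, Lie algebraic approaches to classical
partition identities, \emph{Adv. Math.} 29 (1978).

\bibitem[LW]{LW} J. Lepowsky and R. L. Wilson, The structure of standard modules, I:
Universal algebras and the Rogers--Ramanujan identities, \emph{Invent. Math.} 77 (1984).

\bibitem[Ros]{Ros} H. Rosengren, Proofs of some partition identities conjectured by
Kanade and Russell, \emph{Ramanujan J.}; arXiv:1912.03689.

\bibitem[TT]{TT} M. Takigiku and S. Tsuchioka, A generalization of partition
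identities of G\"ollnitz--Gordon, Rogers--Ramanujan and Nandi, arXiv:2606.31821.

\end{thebibliography}

\end{document}
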